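\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The optimal exponent for singular transport equations]{The optimal exponent in $L^p$ estimates for singular transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $u$ is divergence-free and $R$ is a singular integral, solutions of
$$\partial_tf+u\cdot\nabla f=Rf$$
satisfy $\|f(t)\|_p\le e^{t\|R\|_{p\to p}}\|f_0\|_p$. Elgindi found growth of order $e^{cpt}$ in the model $\partial_tf=H(af)$ with $a=\chi_{[0,1]}$. We find the exact exponent for this model, for every real, bounded, compactly supported $a$. We then show that the bound for the transport equation itself is sharp, including the constant in the exponent. One compactly supported continuous datum and one stationary field attain it for all $p\ge2$ and $t\ge0$, up to a factor $p^{C(1+t)}$. The field can have any modulus of continuity weaker than Lipschitz. For planar fields of bounded vorticity we show that the optimal exponent is of order $p\min(t,t^2)$.
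\end{abstract}

\maketitle

\section{Background}

Adding a linear term of order zero to the two-dimensional Euler equations leads to a vorticity equation of the form
\begin{equation}\label{eq}
\partial_tf+u\cdot\nabla f=Rf,\qquad \dv u=0,
\end{equation}
where $f=\curl u$ and $R$ is a singular integral. The maximum principle is lost \cite{EM,ES}. What remains is the estimate
\begin{equation}\label{naive}
\|f(t)\|_p\le e^{M_p|t|}\|f_0\|_p,\qquad M_p:=\|R\|_{L^p\to L^p},
\end{equation}
in which $M_p$ is typically of order $p$. This is far too weak to give global regularity. One is therefore led to regard \eqref{eq} as a linear equation with $u$ given, and to ask whether \eqref{naive} can be improved.

For Lipschitz $u$ and a Calder\'on--Zygmund operator $R$ it can: $BMO$ is propagated, so the $L^p$ norms of a solution with data in $L^1\cap L^\infty$ are $O(p)$. In the other direction, Elgindi \cite{E} studied the model
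\begin{equation}\label{model}
\partial_tf=H(af),\qquad x\in\R,
\end{equation}
where $H$ is the Hilbert transform, with kernel $1/(\pi x)$. A related $L^1$ problem had been treated in \cite{KR}. For $a=f_0=\chi_{[0,1]}$ he obtained $\|f(t)\|_p\gtrsim e^{cpt}$, with an unspecified $c>0$, by a short-time analysis of a \emph{cascading solution}. He transferred this to \eqref{eq} with a discontinuous shear and with $R$ the Hilbert transform in one variable. The resulting solution has the form $e^yM(t,x)$, so it lies in no $L^p(\R^2)$, and the growth of the profile $M$ is $e^{ct^2p}$.

This leaves three questions. What is the true exponent? Does \eqref{eq} itself have such growth, for bounded, localized data and an operator such as a Riesz transform? How regular can $u$ be?

\subsection{The main results}

We start with \eqref{model}. Let $v_I$ denote the mean of $v$ over an interval $I$, and put
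$$\cE(v)=\sup_I\frac1{|I|}\int_Ie^{v-v_I},\qquad \kappa(a)=\inf\{k>0:\cE(Ha/k)<\infty\}.$$

\begin{thm}\label{A}
Let $a\in L^\infty(\R)$ be real and compactly supported, and let $\cA f=H(af)$. For every $t>0$,
$$\lim_{p\to\infty}\frac1p\log\|e^{t\cA}\|_{L^p\to L^p}=\kappa(a)\,t.$$
If $a=\chi_E$, where $E$ is any bounded set of positive measure, then $\kappa(a)=1/\pi$, and the solution with $f_0=\chi_E$ satisfies $p^{-1}\log\|f(t)\|_p\to t/\pi$ for every $t>0$.
\end{thm}

We turn to \eqref{eq}. Call a real Fourier multiplier operator $R$ on $\R^d$ \emph{admissible} if its symbol is homogeneous of degree zero and $M_p\le Cp$ for $p\ge2$. Call it \emph{smooth} if the symbol is also smooth away from the origin. The Riesz transforms are smooth, and the Hilbert transform in one variable is admissible. For real $g$ put
$$Jg=|g|^{p-2}g,\qquad \mu_p=\sup_{\|g\|_p=1}\ip{Rg}{Jg}.$$
All our velocity fields are log-Lipschitz, and solutions are defined by Duhamel's formula along the flow. We write $S_u(t)$ for the solution operator. Our principal result is the following.

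\begin{thm}\label{B}
Let $d\ge2$ and let $R$ be admissible.

\emph{(i)} Let $\varpi:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\varpi(r)/r\to\infty$ as $r\to0$. There are a stationary, compactly supported, divergence-free field $u$ with $|u(x)-u(y)|\le\varpi(|x-y|)$, a nonzero $f_0\in C_c(\R^d)$, and a constant $C$ such that
$$p^{-C(1+t)}e^{M_pt}\le\frac{\|f(t)\|_p}{\|f_0\|_p}\le e^{M_pt}\qquad\text{for all }p\ge2,\ t\ge0.$$

\emph{(ii)} For every $1<p<\infty$ and $t\ge0$,
$$\sup_u\|S_u(t)\|_{L^p\to L^p}=e^{\mu_pt},$$
where the supremum is over stationary divergence-free $u\in C_c^\infty$.
\end{thm}

For a Riesz transform, $M_p=\cot(\pi/2p)$ when $p\ge2$ \cite{P,IM}. In that case (i) reads
$$\|f(t)\|_p=p^{O(1+t)}e^{2pt/\pi}.$$
The hypothesis on $\varpi$ cannot be dropped, since Lipschitz fields give growth $O(p)$.

The fields in Theorem \ref{B} carry no Sobolev bound. The class relevant to the Euler equations is that of \emph{Yudovich fields}: time-dependent fields on $\R^2$ given by the Biot--Savart law, with $\|\curl u(t)\|_1\le1$ and $\|\curl u(t)\|_\infty\le1$. In this class \eqref{naive} can be improved for small times, but the growth is still exponential in $p$.

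\begin{thm}\label{C}
Let $d=2$, and let $R$ be smooth and not a multiple of the identity. There are $c,C>0$ with the following properties.

\emph{(i)} For every Yudovich field, $p\ge2$ and $t\ge0$,
$$\|f(t)\|_p\le Cp\,e^{Cp\min(t,t^2)}\|f_0\|_{L^1\cap L^\infty}.$$

\emph{(ii)} There are a Yudovich field supported in a fixed disc and $f_0\in C_c(\R^2)$ such that
$$\liminf_{p\to\infty}\frac1p\log\|f(t)\|_p\ge c\min(t,t^2)\qquad\text{for every }t>0.$$
In particular, $f(t)\notin BMO$ for every $t>0$.
\end{thm}

\emph{Remark:} These results are linear. Our fields are not claimed to solve the Euler equations, and we prove nothing about solutions with $f=\curl u$.

\subsection{The idea of the proofs}

For Theorem \ref{A} we replace the series expansion of \cite{E} by Carleman's formula for the resolvent of $\cA$ (see \cite{T}), which reduces the problem to weighted bounds for $H$. This method is classical. When $a$ is the indicator of an interval, the $L^p$ spectrum goes back to Widom \cite{W}.

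For Theorem \ref{B} we take a near-extremizer for $\mu_p$ and lay out many copies of its dual function, with amplitudes distributed according to a power law. Averaged over each level set, $R^*$ then acts as multiplication by approximately $\mu_p$. A fast stationary flow performs this averaging, and we obtain an approximate eigenfunction of the adjoint equation. The errors come from the two ends of the power law. They are controlled by \eqref{naive} in $L^2$ and in $L^{2p}$.

For Theorem \ref{C} we use that bounded vorticity can produce a strain of size $K^2$ at scale $e^{-K^2}$, as in \cite{BC}. In a time of order $1/K$, such a strain lets us shape the solution into a corner extending over $K$ scales. In a comparable time, $R$ amplifies the corner by a large factor. We repeat this about $Kt$ times.

\section{The proof of Theorem \ref{A}}

We need two lemmas. Rescaling time, we assume $|a|\le1$. Put $b=Ha$. For complex $\lambda$ with $|\lambda|\ge2$, put
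$$\theta=\arctan(a/\lambda),\qquad w=e^{H\theta},\qquad Tg=wH(w^{-1}g).$$

\begin{lemm}
If $|\lambda|$ is large enough, then for all $g\in L^2$,
\begin{align}
H(w\sin\theta)&=w\cos\theta-1,\label{i1}\\
T(g\cos\theta-\sin\theta\,Hg)&=g\sin\theta+\cos\theta\,Hg,\label{i2}\\
(\lambda-\cA)^{-1}g&=\lambda^{-1}\cos\theta\,\big(g\cos\theta+T(g\sin\theta)\big).\label{i3}
\end{align}
\end{lemm}

\begin{proof}
Let $\mathcal H^s_\pm$, $1<s<\infty$, be the Hardy spaces of the upper and lower half-planes. On them $H=\mp i$. The functions $\theta\pm iH\theta\in\mathcal H^s_\pm$ have norm at most $Cs/|\lambda|$ for $s\ge2$. Summing the exponential series, we find for large $|\lambda|$ that
$$we^{\mp i\theta}-1,\quad w^{-1}e^{\pm i\theta}-1\ \in\ \mathcal H^2_\pm\cap\mathcal H^4_\pm.$$
Applying $H$ to the difference of the first pair gives \eqref{i1}. Applying $H$ to the sum of the two functions $w^{-1}e^{\pm i\theta}(g\pm iHg)\in\mathcal H_\pm^2+\mathcal H_\pm^{4/3}$ gives \eqref{i2}.

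Finally, let $\lambda f-H(af)=g$. Since $a\cos\theta=\lambda\sin\theta$, identity \eqref{i2} applied to $af$ reads $T(g\sin\theta)=\lambda f/\cos\theta-g\cos\theta$. This is \eqref{i3}.
\end{proof}

Recall that $H$ is bounded on $L^q(W)$ if and only if $W\in A_q$, with a bound depending only on $q$ and the $A_q$ constant \cite{HMW}. By Jensen's inequality, $e^v\in A_q$ implies $\cE(v)<\infty$. Conversely, the $A_q$ constant of $e^v$ is at most $\cE(v)\,\cE(-v/(q-1))^{q-1}$. The functional $\log\cE$ is convex by H\"older's inequality, and it is bounded near $0$ in $BMO$ by the John--Nirenberg inequality.

\begin{lemm}\label{cotlar}
If $W\in A_q$, then $\|H\|_{L^p(W)\to L^p(W)}\le Cp$ for $p\ge q$, where $C$ depends only on $q$ and the $A_q$ constant.
\end{lemm}

\begin{proof}
The norms $N_p$ in question are finite. Cotlar's identity $(Hf)^2=f^2+2H(fHf)$ gives $N_{2p}^2\le1+2N_pN_{2p}$, hence $N_{2p}\le2N_p+1$. Iterate and interpolate.
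\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Fix $k>0$. If $\lambda=pz$ with $|z|\ge k$, then $\theta=a/\lambda+O(p^{-3})$ uniformly, so
\begin{equation}\label{logw}
\log|w|^p=\re(1/z)\,b+O_{BMO}(p^{-2}).
\end{equation}

\emph{Upper bound.} Let $k>\kappa(a)$, and choose $K>k$ with $\cE(-2b/K)<\infty$. Let $\Gamma$ be the boundary of $\{|z|<K,\ \re z<k\}$. On $\Gamma$ we have $|z|\ge k$ and $-1/K\le\re(1/z)\le1/k$. By \eqref{logw} and convexity, $\cE(\log|w|^p)$ is bounded uniformly for $z\in\Gamma$ and large $p$. So is the $BMO$ norm of $\log|w|^p$. Hence the weights $|w|^p$ lie uniformly in $A_q$ for some fixed $q$.

Lemma \ref{cotlar} and \eqref{i3} now bound $(\lambda-\cA)^{-1}$ on $L^p$ uniformly for $\lambda\in p\Gamma$. This contour encloses the $L^2$ spectrum of $\cA$. Cauchy's formula, applied to data in $L^2\cap L^p$, gives $\|e^{t\cA}\|_{p\to p}\le Cp\,e^{kpt}$.

\emph{Lower bound.} Since $\cA$ has a nontrivial kernel, $\|e^{t\cA}\|_{p\to p}\ge1$. So if the lower bound fails, there are $0<k_1<k<k_2<\kappa(a)$ with $\|e^{t\cA}\|_{p\to p}\le e^{k_1pt}$ for arbitrarily large $p$. For such $p$ and $\lambda=kp$, the operator $\lambda-\cA$ is invertible on $L^p$, by the spectral mapping theorem. Its inverse preserves $L^2\cap L^p$, because $a$ has compact support, so it is given by \eqref{i3}.

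Thus $g\mapsto T(g\sin\theta)$ is bounded in the $L^p$ norm. By \eqref{i2}, so is $g\mapsto T(g\cos\theta)$, and hence so is $T$. Testing on indicators of intervals shows that $w^p$ is locally integrable. Therefore $w^p\in A_p$ and $\cE(\log w^p)<\infty$. If $p$ is large, \eqref{logw} and convexity give $\cE(b/k_2)<\infty$, a contradiction.

\emph{The case $a=\chi_E$.} By the Helson--Szeg\H o theorem, $e^{Hv}\in A_2$ whenever $\|v\|_\infty<\pi/2$, with $Hv$ defined modulo constants \cite{G}. Taking $v=(\chi_E-\frac12)/k$ gives $\kappa(a)\le1/\pi$.

By \eqref{i1}, $(\lambda-\cA)^{-1}\chi_E=\lambda^{-1}(w\cos\theta-1+\chi_E)$. Hence, for almost every $x$,
$$f(t,x)=\chi_E(x)-1+\frac1{2\pi i}\oint e^{\lambda t+b(x)\arctan(1/\lambda)}\cos\theta\,\frac{d\lambda}\lambda.$$
Where $b=b(x)$ is large and positive, take the circle $\lambda=\sqrt{b/t}\,e^{i\phi}$. On it the exponent is $2\sqrt{bt}\cos\phi+O_t(b^{-1/2})$, and $\cos\theta=1+O_t(1/b)$. It follows that $f(t,x)\ge c_tb^{-1/4}e^{2\sqrt{bt}}$. The Stein--Weiss formula \cite{SW} states that $|\{\pm b>s\}|=|E|/\sinh(\pi s)$. Using it with $s=tp^2/\pi^2$, we obtain
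$$\log\|f(t)\|_p\ge 2tp/\pi-tp/\pi-O_t(\log p).$$
This matches the upper bound.
\end{proof}

\section{The proof of Theorem \ref{B}}

The proof rests on three lemmas. Functions are real, $Q=(0,1)^d$, and constants depend only on $R$ and $d$ unless indicated. As $R$ is a multiplier, $R$ and $R^*$ have norm $M_p$ on both $L^p$ and $L^{p'}$.

The first lemma splices two functions together. A similar device is used for rank-one and narrow operators in \cite{MMP}.

\begin{lemm}\label{num}
For $p\ge2$ we have $M_p-C\log p\le\mu_p\le M_p$.
\end{lemm}

\begin{proof}
Only the first inequality needs proof. Choose simple $f,h$ of norm one in $L^p$ with $\ip{Rf}{Jh}\ge M_p-1$. Partition the union of their supports into finitely many sets $E_i$ on which they take constant values $f_i,h_i$. Put $\delta=1/p$ and $\eta=\delta^{2/(p-1)}$. Independently on each $E_i$, let $g=h$ with probability $\delta$ and $g=\eta f$ otherwise. Then
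$$\mathbb Eg=(1-\delta)\eta f+\delta h,\qquad \mathbb EJg=(1-\delta)\delta^2Jf+\delta Jh,$$
and by independence
$$\mathbb E\ip{Rg}{Jg}=\ip{R\,\mathbb Eg}{\mathbb EJg}+\delta(1-\delta)\sum_i(h_i-\eta f_i)(Jh_i-\delta^2Jf_i)\ip{R\chi_{E_i}}{\chi_{E_i}}.$$
Since $|\ip{R\chi_{E_i}}{\chi_{E_i}}|\le M_2|E_i|$, H\"older's inequality bounds the modulus of the sum by $4M_2$. Using $1-\eta\le Cp^{-1}\log p$ and $M_p\le Cp$, we get
$$\mathbb E\ip{Rg}{Jg}\ge\delta\big((1-\delta)\eta(M_p-1)-2\delta M_p-4M_2\big)\ge\delta(M_p-C\log p).$$
The left side is at most $\mu_p\,\mathbb E\|g\|_p^p=\mu_p(\delta+(1-\delta)\eta^p)\le\delta\mu_p+\delta^2M_p$.
\end{proof}

In the second lemma we conjugate a rotation, in the spirit of \cite{AK}. We use the following result \cite{BG}: for $d\ge2$, every measure-preserving map of $Q$ is a limit in $L^2$ of smooth volume-preserving diffeomorphisms of $Q$.

\begin{lemm}\label{stir}
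Let $\varphi_0$ be a simple function on $Q$, and let $h\in L^2(Q)$ have integral zero over each level set of $\varphi_0$. For every $\eps>0$ there are $u,\varphi\in C_c^\infty(Q)$ with $\dv u=0$ and
$$\|\varphi-\varphi_0\|_2+\|u\cdot\nabla\varphi-h\|_2<\eps.$$
\end{lemm}

\begin{proof}
Averaging $h$ over a fine partition of each level set, we may assume that it is simple. Up to a null set, $Q$ is a disjoint union of open balls. In each ball let $\vartheta$ be the angle about the centre in the $(x_1,x_2)$ variables.

Cut each ball into concentric shells, one for each value $c$ of $\varphi_0$, occupying the fraction $|\{\varphi_0=c\}|$ of the ball. On this shell let $\tilde\varphi=c$, and let $\tilde h$ be a step function of $\vartheta$ with the normalized distribution that $h$ has on $\{\varphi_0=c\}$. The pairs $(\varphi_0,h)$ and $(\tilde\varphi,\tilde h)$ are simple and equimeasurable, so the first is the second composed with a measure-preserving map. By \cite{BG} there is a volume-preserving diffeomorphism $\Phi$ with $(\tilde\varphi,\tilde h)\circ\Phi$ as close to $(\varphi_0,h)$ in $L^2$ as we wish.

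Approximate $\tilde\varphi$ by a smooth $\xi$ that is radial in each ball. Since $\tilde h$ has mean zero in $\vartheta$, approximate it by $\partial_\vartheta\eta$ with $\eta$ smooth. We take $\xi$ and $\eta$ compactly supported in finitely many of the balls. Let $v=\zeta\partial_\vartheta$, where $\zeta$ is a radial cutoff in each of these balls, equal to $1$ on the support of $\eta$. Then $\dv v=0$ and $Lv\cdot\nabla(\xi+\eta/L)=\partial_\vartheta\eta$. Take $L$ large, and pull back $Lv$ and $\xi+\eta/L$ by $\Phi$.
\end{proof}

The third lemma provides the approximate eigenfunctions.

\begin{lemm}\label{eig}
Let $p\ge2$, $q=p'$ and $0<\eps<1/2$. There are $\mu\in(\mu_p-\eps,\mu_p]$ and $u,\varphi\in C_c^\infty(Q)$, with $\dv u=0$ and $\varphi\ne0$, such that
$$r:=u\cdot\nabla\varphi+R^*\varphi-\mu\varphi$$
satisfies $\|r\|_q\le\eps\|\varphi\|_q$. If $p\ge4$, one can arrange instead that $r=r_1+r_2$, where $r_2$ vanishes outside $Q$ and
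\begin{equation}\label{eigb}
\|r_1\|_2\le C,\quad \|r_2\|_{(2p)'}\le\eps,\quad \|\varphi\|_1\ge c,\quad \|\varphi\|_q\le Cp\log(p/\eps).
\end{equation}
\end{lemm}

\begin{proof}
\emph{Step 1: the power law.} Substituting $\gamma=Jg$, we see that $\mu_p$ is the supremum of $\ip{R^*\gamma}{|\gamma|^{q-2}\gamma}/\|\gamma\|_q^q$. This quotient is continuous on $L^q\setminus\{0\}$ and invariant under dilations. So it takes a value $\mu>\mu_p-\eps$ at some finite sum
$$\gamma=\sum_{i\in\mathbb Z}\beta^ie_i,\qquad \|\gamma\|_q=1,\qquad 1<\beta<2,$$
where the $e_i$ take values in $\{0,\pm1\}$ and the sets $\{e_i\ne0\}$ are compact and disjoint. Thus $\sum\beta^{iq}\|e_i\|_1=1$ and $\sum\beta^{i(q-1)}\ip{R^*\gamma}{e_i}=\mu$.

Let $Q'=(\frac14,\frac34)^d$, $c_0=|Q'|/2$ and $v_j=c_0(1-\beta^{-q})\beta^{-jq}$. The last two identities say that, for every $k\in\mathbb Z$,
\begin{equation}\label{key}
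\sum_{j}v_j\|e_{k-j}\|_1=v_k,\qquad \sum_jv_j\ip{R^*(\beta^j\gamma)}{e_{k-j}}=\mu\beta^kv_k.
\end{equation}
Fix an integer $N\ge1$. Split $\beta^j\gamma=\sum_k\beta^ke_{k-j}$ as $\gamma_j^-+\gamma_j+\gamma_j^+$, according to whether $k<0$, $0\le k\le N$ or $k>N$. Only finitely many $\gamma_j$ are nonzero. For $0\le k\le N$ put
$$m_k^\pm=v_k^{-1}\sum_jv_j\ip{R^*\gamma_j^\pm}{e_{k-j}},\qquad m_k=m_k^-+m_k^+.$$

\emph{Step 2: packing.} Let $Z_j=\{\gamma_j\ne0\}$. By \eqref{key}, $\sum_jv_j|Z_j|=\sum_{k=0}^Nv_k<|Q'|/2$. If $|Z_j|>0$, any bounded open set contains finitely many disjoint, arbitrarily small homothetic copies of $Z_j$ which cover a fixed fraction of it. The uncovered part is open, so by repetition the fraction can be made close to $1$.

Therefore, for small $\rho>0$, there are finitely many disjoint sets $x_\nu+\rho_\nu Z_{j(\nu)}\subset Q'$ with $\rho_\nu\le\rho$ and
$$\Big|\sum_{j(\nu)=j}\rho_\nu^d-v_j\Big|\le\rho^d\qquad\text{whenever }\gamma_j\ne0.$$
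Let $\gamma^\nu$ and $e_k^\nu$ be $\gamma_{j(\nu)}$ and $e_{k-j(\nu)}$ evaluated at $(x-x_\nu)/\rho_\nu$. With independent uniform signs $\sigma_\nu$, define
$$E_k=\sum_\nu\sigma_\nu e_k^\nu,\qquad \varphi_0=\sum_\nu\sigma_\nu\gamma^\nu=\sum_{k=0}^N\beta^kE_k,\qquad h=\mu\varphi_0-R^*\varphi_0.$$
The functions $|E_k|$ do not depend on the signs, and $\|E_k\|_1\to v_k$ as $\rho\to0$.

\emph{Step 3: averages over level sets.} We let $\rho\to0$ with everything else fixed. Limits are in probability.

Let $\chi$ be independent of the signs and bounded in $L^2$. By Bessel's inequality,
$$\mathbb E\ip{\varphi_0}{\chi}^2=\sum_\nu\ip{\gamma^\nu}{\chi}^2\le\max_\nu\|\gamma^\nu\|_2^2\,\|\chi\|_2^2\to0.$$
Applying this also to $R\chi$, we get $\ip h\chi\to0$. In the same way $\int E_k\to0$.

Next, $\ip{R^*\varphi_0}{E_k}$ has mean $\sum_\nu\rho_\nu^d\ip{R^*\gamma_{j(\nu)}}{e_{k-j(\nu)}}$. Its variance is at most
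$$2\sum_{\nu\ne\nu'}\ip{R^*\gamma^\nu}{e_k^{\nu'}}^2\le2\max_{\nu'}\|e_k^{\nu'}\|_2^2\sum_\nu\|R^*\gamma^\nu\|_2^2\to0.$$
So $\ip h{E_k}\to v_km_k$, by \eqref{key}. The indicator of $\{\varphi_0=\pm\beta^k\}$ is $(|E_k|\pm E_k)/2$. Hence the mean of $h$ on this set tends to $\pm m_k$. The set $Q\cap\{\varphi_0=0\}$ is independent of the signs and has measure at least $1/2$, so the mean of $h$ on it tends to $0$.

Finally, for $s\in\{q,2\}$ we have $s\le2$, and so
$$\mathbb E\|h\|^s_{L^s(Q^c)}\le\sum_\nu\|R^*\gamma^\nu\|_{L^s(Q^c)}^s\le\sum_\nu\rho_\nu^d\int_{|z|>1/(8\rho)}|R^*\gamma_{j(\nu)}|^s\to0.$$

Fix a small $\rho$ and signs for which all these quantities are close to their limits. Subtract from $h|_Q$ its mean on each level set of $\varphi_0$, and apply Lemma \ref{stir}. We obtain $u$ and $\varphi$ with
$$r=-\sum_{k=0}^Nm_kE_k+r_0.$$
Here $r_0$ and $\varphi-\varphi_0$ are as small as we wish in $L^2\cap L^q$. Also $v_k/2\le\|E_k\|_1\le2v_k$, so $\|\varphi_0\|_q^q$ is within a factor $2$ of $(N+1)v_0$.

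\emph{Step 4: the two ends.} We have $m_k=0$ unless $k$ is within a distance $C_\gamma$ of $0$ or $N$, and always $|m_k|\le C_\gamma\beta^k$. Thus $\|r\|_q$ is bounded independently of $N$, while $\|\varphi\|_q\to\infty$ as $N\to\infty$. This proves the first assertion.

Now let $p\ge4$ and $s=(2p)'$. Then $2-q\ge2/3$ and $q-s\ge1/(2p)$. By H\"older's inequality, \eqref{key} and the bound $1-\beta^{-q}\le q\log\beta$,
\begin{align*}
\sum_kv_k|m_k^-|^2&\le\sum_jv_j\|R^*\gamma_j^-\|_2^2\le M_2^2\sum_{k<0}v_k\beta^{2k}\le C,\\
\sum_kv_k|m_k^+|^s&\le\sum_jv_j\|R^*\gamma_j^+\|_s^s\le M_{2p}^s\sum_{k>N}v_k\beta^{sk}\le Cp^3\beta^{-N/(2p)},
\end{align*}
with constants independent of $\gamma$ and $\beta$. Put $r_2=-\sum m_k^+E_k$ and $r_1=r-r_2$. Take the least $N$ with $N\log\beta\ge C'p\log(p/\eps)$, where $C'$ is large. The first two bounds in \eqref{eigb} follow. The last two follow from $\sum_{k=0}^Nv_k\ge c_0/2$ and $(N+1)v_0\le C(N+1)\log\beta$.
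\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
With $r$ as in Lemma \ref{eig}, every solution of \eqref{eq} satisfies
\begin{equation}\label{ode}
\frac d{dt}\ip f\varphi=\mu\ip f\varphi+\ip fr.
\end{equation}

\emph{Part (ii).} The upper bound follows from $\frac d{dt}\|f\|_p^p=p\ip{Rf}{Jf}$. For $p\ge2$, use the first assertion of Lemma \ref{eig}, and choose $f_0$ with $\|f_0\|_p=1$ and $\ip{f_0}\varphi=\|\varphi\|_q$. Then \eqref{ode} gives $\|f(t)\|_p\ge e^{\mu t}-\eps te^{\mu_pt}$, and we let $\eps\to0$. For $p<2$, note that $S_u(t)^*$ is the solution operator for $(-u,R^*)$ and that $\mu_p(R)=\mu_{p'}(R^*)$.

\emph{Part (i).} Replacing $\varpi(r)$ by $\min\{\varpi(r),r\log(e+1/r)\}$ ensures that $u$ will be log-Lipschitz. Let $n=\lfloor p\rfloor$. Interpolation between $L^n$ and $L^{2n}$ gives $M_p\le\max(1,M_n)(Cn)^{2/n}$. By Lemma \ref{num},
\begin{equation}\label{pn}
M_p\le\mu_n+C\log p.
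\end{equation}
Every nonzero solution with $f_0\in C_c$ satisfies $\|f(t)\|_2\ge ce^{-Ct}$ and $\|f(t)\|_{3/2}\le Ce^{Ct}$, by \eqref{naive}. H\"older's inequality then gives $\|f(t)\|_p\ge ce^{-Ct}$ uniformly in $p\ge2$, with constants depending on $f_0$. By \eqref{pn}, this suffices if $n<4$ or $\mu_n<C_*$, where $C_*$ is a large constant chosen below.

For the other exponents, consider all pairs of integers $j=(n,m)$ with $n\ge4$, $\mu_n\ge C_*$ and $m\ge1$. If there are none, we are done. Put $t_j=m/n$ and $\delta_j=(nm)^{-2}$. Since $\sum\delta_j<1$, there are disjoint open cubes $Q_j\subset Q$ of side $\delta_j$.

For each $j$ take $\mu,u,\varphi$ satisfying \eqref{eigb}, with exponent $n$ and $\eps=\frac14e^{-M_{2n}t_j}$. Subdivide $Q_j$ into cubes $y_\nu+\rho Q$, and set
$$u_j(x)=\sum_\nu\rho\,u\Big(\frac{x-y_\nu}\rho\Big),\qquad \varphi_j(x)=\sum_\nu\sigma_\nu\,\varphi\Big(\frac{x-y_\nu}\rho\Big),\qquad\sigma_\nu=\pm1.$$
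Define $r_{1,j}$ and $r_{2,j}$ from $r_1$ and $r_2$ in the same way as $\varphi_j$. We have $|u_j(x)-u_j(y)|\le C_j\min(|x-y|,\rho)$, with $C_j$ independent of $\rho$. If $\rho$ is small, this is at most $\delta_j\varpi(|x-y|)$. Averaging over the signs, we can choose them so that $\|r_{1,j}\|_2\le C|Q_j|^{1/2}$. By disjointness of supports,
$$\|r_{2,j}\|_{(2n)'}\le\eps|Q_j|^{1-1/(2n)},\qquad\|\varphi_j\|_1\ge c|Q_j|,\qquad\|\varphi_j\|_{n'}\le C/\delta_j.$$

From now on $u=\sum_ju_j$. This field has the required modulus, and $u\cdot\nabla\varphi_j+R^*\varphi_j-\mu\varphi_j=r_{1,j}+r_{2,j}$. Choose $\psi_j\in C_c^\infty(Q_j)$ with $|\psi_j|\le1$ and $\ip{\psi_j}{\varphi_j}\ge c|Q_j|/2$, and let $y_j(t)=\ip{S_u(t)\psi_j}{\varphi_j}$. By \eqref{ode}, and by \eqref{naive} in $L^2$ and $L^{2n}$,
$$y_j'\ge\mu y_j-C|Q_j|e^{M_2t}\qquad\text{for }0\le t\le t_j.$$
Since $\mu\ge\mu_n-1\ge C_*-1$, a large choice of $C_*$ gives
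$$y_j(t_j)\ge|Q_j|e^{\mu t_j}\Big(\frac c2-\frac C{\mu-M_2}\Big)\ge\frac c4\,\delta_j^d\,e^{(\mu_n-1)t_j}.$$

Let $f_0=\sum_j\delta_jX_j\psi_j$, where the $X_j$ are independent and uniform on $[-1,1]$. Then $f_0\in C_c$ and $\|f_0\|_p\le1$. Conditioning on all the variables except $X_j$, we see that
$$|\ip{f(t_j)}{\varphi_j}|<\delta_j^2\,y_j(t_j)$$
has probability at most $\delta_j$. So for some choice of the $X_j$ none of these events occurs. Then
$$\|f(t_j)\|_{L^n(Q_j)}\ge c\,\delta_j^{d+3}e^{(\mu_n-1)t_j}\qquad\text{for all }j.$$
Given $p$ and $t$, take $n=\lfloor p\rfloor$ and $m=\lfloor nt\rfloor+1$, so that $t<t_j\le t+1/n$. By \eqref{naive} and \eqref{pn},
\[\|f(t)\|_p\ge c\|f(t_j)\|_p\ge c\|f(t_j)\|_{L^n(Q_j)}\ge p^{-C(1+t)}e^{M_pt}.\qedhere\]
\end{proof}

\section{Velocity fields with bounded vorticity}

In this section $d=2$ and $R$ is as in Theorem \ref{C}.

\subsection{The upper bound}

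Composition with a measure-preserving bi-Lipschitz map costs only a logarithm of the Lipschitz constant in $BMO$ \cite{BK}; the Besov analogue is due to Vishik \cite{V}. We extend this to Yudovich flows, up to a small error in $L^2$, using the flow estimate of Crippa and De Lellis \cite{CD}.

Let $\cM$ be the maximal operator and $G^\#$ the sharp maximal function. We use the standard decomposition behind the $K$-functional of $(L^2,BMO)$ \cite{BS,JT}. For $G\in L^2$ and $B>0$,
\begin{equation}\label{JT}
G=G_1+G_2,\qquad\|G_1\|_{BMO}\le CB,\qquad\|G_2\|_2\le C\|(G^\#-B)_+\|_2.
\end{equation}
Here $G_2=\sum(G-G_P)\chi_P$, summed over the Whitney squares $P$ of $\{G^\#>2B\}$.

\begin{lemm}\label{comp}
Let $Y$ be the flow map of a Yudovich field between two times at distance $\tau\le1$. Let $\lambda\ge1$, $g\in L^2$ and $\|g\|_{BMO}\le1$. Then $g\circ Y=G_1+G_2$, where
$$\|G_1\|_{BMO}\le C(1+\lambda\tau),\qquad \|G_2\|_2\le Ce^{-c_1\lambda},$$
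and $c_1>0$ is an absolute constant.
\end{lemm}

\begin{proof}
We have $\|\nabla u\|_q\le Cq$ for $q\ge2$, and
$$|u(x)-u(y)|\le C|x-y|\big(\cM\nabla u(x)+\cM\nabla u(y)\big).$$
Let $h(x)$ be the time average of $C\cM\nabla u$ along the trajectory of $x$. Then $\|h\|_q\le Cq$ and $|Y(x)-Y(y)|\le|x-y|e^{\tau(h(x)+h(y))}$.

Fix a disc $B(x,r)$, and let $\bar g$ be the mean of $g$ on $B(Y(x),r)$. The John--Nirenberg inequality on dyadic annuli gives
$$\int e^{c|g(z)-\bar g|}\big(1+|z-Y(x)|/r\big)^{-3}dz\le Cr^2.$$
Substitute $z=Y(y)$, restrict to $y\in B(x,r)$, and apply Jensen's inequality. The mean of $|g\circ Y-\bar g|$ on $B(x,r)$ is then at most $C(1+\tau h(x)+\tau\cM h(x))$. So $(g\circ Y)^\#\le C(1+\tau\cM h)$ almost everywhere. Since $\|\cM h\|_q\le Cq$ for all $q\ge2$, we have $\|(\cM h-\lambda)_+\|_2\le Ce^{-c_1\lambda}$. Now apply \eqref{JT} with $B=C(1+\lambda\tau)$.
\end{proof}

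\begin{proof}[Proof of Theorem \ref{C}(i)]
By \eqref{naive} we may assume $t\le1$. Normalize $\|f_0\|_{L^1\cap L^\infty}=1$. For $\lambda\ge1$ define a continuous seminorm on $L^2$ by
$$\mathcal N(f)=\inf\{\|g\|_{BMO}+e^{c_1\lambda}\|k\|_2: f=g+k\}.$$
Then $\mathcal N(Rf)\le C\mathcal N(f)$, and $\mathcal N(f\circ Y)\le C(1+\lambda\tau)\mathcal N(f)$ by Lemma \ref{comp}. Duhamel's formula gives
$$\mathcal N(f(t))\le C+C\int_0^t\big(1+\lambda(t-s)\big)\mathcal N(f(s))\,ds.$$
For large $C'$ we have $\int_0^\infty C(1+\lambda\tau)e^{-C'\sqrt\lambda\,\tau}d\tau\le\frac12$. Hence $\mathcal N(f(t))<B_\lambda:=Ce^{C't\sqrt\lambda}$.

Write $f(t)=g+k$ accordingly. Since $\|f(t)\|_2\le C$, we have $\|g\|_q\le Cq(\|g\|_2+\|g\|_{BMO})\le CqB_\lambda$ for $q\ge2$. By Chebyshev's inequality, $|\{|f(t)|>\lambda B_\lambda\}|\le Ce^{-c\lambda}$. Summing over integer $\lambda$,
\[\|f(t)\|_p^p\le C^p+\sum_{\lambda\ge1}(C\lambda)^pe^{Cpt\sqrt\lambda-c\lambda}\le(Cp)^pe^{Cp^2t^2}.\qedhere\]
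\end{proof}

\subsection{The cascade}

Let $[\,\cdot\,]_\alpha$ be the H\"older seminorm. For $0<\alpha\le\frac12$, a smooth operator increases it by a factor of at most $C/\alpha$, where $C$ depends on finitely many derivatives of the symbol. Suppose that $u$ is smooth in space. Let $\Lambda=\int_0^t\|\nabla u\|_\infty$, and let $Y$ be the backward flow map from time $t$ to time $0$. Duhamel's formula gives
\begin{equation}\label{hol}
\begin{aligned}
{}[f(t)]_\alpha&\le e^{\alpha\Lambda+Ct/\alpha}[f_0]_\alpha,\\
[f(t)-f_0\circ Y]_\alpha&\le e^{\alpha\Lambda}(e^{Ct/\alpha}-1)[f_0]_\alpha.
\end{aligned}
\end{equation}
The next lemma is one step of the cascade.

\begin{lemm}\label{step}
There are constants $A,B,D\ge1$ such that the following holds for all large $K$, with $\alpha=1/K$, $\ell=AK^2$ and $\tau=D/K$. Let $f_0\in L^2\cap C^{1/2}$ be nonzero, and suppose that
$$0<|x-y|\le e^{-3\ell},\qquad|f_0(x)-f_0(y)|\ge\tfrac12[f_0]_\alpha|x-y|^\alpha.$$
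Then there is a divergence-free field on $[0,\tau]$, piecewise constant in time, smooth in space and supported in $B(x,e^{-\ell})$, such that $|\curl u|\le1$, $|\nabla u|\le C\ell$ and
$$[f(\tau)]_\alpha\ge e^{12B+1}[f_0]_\alpha,\qquad[f(\tau)]_{1/2}\le e^{BK}[f_0]_{1/2}.$$
\end{lemm}

\begin{proof}
Translate, rotate and dilate so that $x=0$ and $y=(0,1)$, and normalize $[f_0]_\alpha=1$. This preserves the bounds on $\nabla u$ and $\curl u$, and it only rotates the kernel of $R$.

\emph{Step 1: a corner.} Away from the origin, the kernel of $R^*$ is $\Omega(z)/|z|^2$, where $\Omega\not\equiv0$ is homogeneous of degree zero and has mean zero on the circle. Fix a sector $\Sigma$ of opening less than $\pi$ on which $\Omega\ge c>0$. Choose $L\in SL_2(\R)$ with $\|L\|\le C$ and $L\Sigma=\{z_1>|z_2|\}$. For a constant $C_0\ge1$ to be chosen, put
$$\rho=e^{-C_0K},\qquad N=(C_0+1)K,\qquad\eps=e^{-N}=\rho e^{-K}.$$
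Let $\zeta$ be a smooth step, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define $\Psi=\Psi_1\circ\Psi_2\circ L$, where
$$\Psi_1(z)=\big(z_1,\,z_2+\zeta(z_1/\eps)\big),\qquad\Psi_2(z)=\big(z_1-(z_2^2+\eps^2)^{1/2},\,z_2\big).$$
If $|z|\le\rho$ and $z$ is at distance more than $C\eps$ from $\partial\Sigma$, then $\Psi(z)=\chi_\Sigma(z)\,y+O(\rho)$. At such points
\begin{equation}\label{corner}
f_0(\Psi(z))=f_0(0)+\big(f_0(y)-f_0(0)\big)\chi_\Sigma(z)+O(e^{-C_0}).
\end{equation}

\emph{Step 2: realizing $\Psi$ by a flow.} In the original unit of length, consider the stream functions
$$\pm c\,\ell\,z_1z_2\,\zeta\big(\ell^{-1}\log(1/|z|)-1\big).$$
They vanish for $|z|\ge e^{-\ell}$, and their Hessians are $O(\ell)$. Since $z_1z_2$ is harmonic, their Laplacians are bounded by $1$ if $c$ is small. In the normalized coordinates they generate pure strains of rate $c\ell$ on $B(0,e^\ell)$. These realize the map $P=\mathrm{diag}(e^{-N},e^N)$, or its inverse, in time $N/(c\ell)$.

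The map $\Psi$ is a composition of boundedly many horizontal and vertical shears, whose profiles $\psi$ satisfy $|\psi(0)|\le1$ and $|\psi'|\le Ce^N$. The shear $(z_1+\psi(z_2),z_2)$ equals $P^{-1}\circ S\circ P$, where
$$S(z)=\big(z_1+e^{-N}\psi(e^{-N}z_2),\,z_2\big).$$
The map $S$ is the flow of $(c\psi(e^{-N}z_2),0)$ for time $e^{-N}/c$. If $c$ is small, this field has vorticity at most $1$, even after its stream function is cut off at radius $e^\ell$. Vertical shears are treated in the same way. Trajectories starting in the unit disc stay in $B(0,Ce^{N})$, so they never reach the cutoffs.

Concatenate these fields, and then reverse time and sign. We obtain a field on $[0,\tau_1]$ whose backward flow map $Y$ equals $\Psi$ on the unit disc, and
$$\tau_1\le\frac B{AK},\qquad\int_0^{\tau_1}\|\nabla u\|_\infty\le BK.$$
Here $B$ depends on $C_0$ and $R$, but not on $A$. In particular $g=f_0\circ Y$ satisfies $[g]_\alpha\le e^B$.

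\emph{Step 3: $Rg$ is large.} Let $\eta_s$ be a standard mollifier supported in $B(0,s)$, and let $\phi=\eta_\eps-\eta_\rho$. Then $R^*\phi$ has integral zero, and
$$R^*\phi(z)=\frac{\Omega(z)}{|z|^2}\chi_{\{\eps<|z|<\rho\}}+O\Big(\frac\eps{(\eps+|z|)^3}+\frac\rho{(\rho+|z|)^3}\Big).$$
Pair this with $g-g(0)$. The error term contributes $O(e^B)$. In the main term constants cancel, the $C\eps$-neighbourhood of $\partial\Sigma$ contributes $O(1)$, and \eqref{corner} applies elsewhere. Since $\log(\rho/\eps)=K$,
$$[Rg]_\alpha\ge|\ip{Rg}\phi|\ge(c-Ce^{-C_0})K-Ce^B.$$
We fix $C_0$, and hence $B$, so that $[Rg]_\alpha\ge2c_2K$ for some $c_2>0$ and all large $K$.

\emph{Step 4: waiting.} Let $f_1=f(\tau_1)$. By \eqref{hol}, $[f_1-g]_\alpha\le e^B(e^{CB/A}-1)$. Fix $A$ so large that $[f_1]_\alpha\le2e^B$ and $[Rf_1]_\alpha\ge c_2K$.

Let $D\ge2B$, and put $u=0$ for the remaining time $s=\tau-\tau_1\in[\tau/2,\tau]$. We have $e^{sR}=I+sR+s^2R_s$, where the symbols of the $R_s$ are uniformly smooth. Thus, for $K$ large in terms of $D$,
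$$[f(\tau)]_\alpha\ge sc_2K-2e^B(1+Cs^2K)\ge c_2D/2-4e^B.$$
Fix $D$ so that this is at least $e^{12B+1}$. The bound on $[f(\tau)]_{1/2}$ follows from \eqref{hol} with exponent $\frac12$.
\end{proof}

To localize the construction we use the following consequence of the kernel bounds for $e^{tR}$. Suppose that
$$F(t)=e^{tR}F_0-\int_0^te^{(t-s)R}\dv V(s)\,ds,$$
where $F_0$ and $V(s)$ are supported in a closed set $Z$ and $\|F_0\|_1+\|V(s)\|_1\le Ce^{Cs}$. Then, outside $Z$,
\begin{equation}\label{off}
|F(t,x)|+|\nabla F(t,x)|\le Ce^{Ct}\min\{1,\mathrm{dist}(x,Z)\}^{-4}.
\end{equation}
A solution of \eqref{eq} has this form with $V=uf$, and $\|uf\|_1\le\|u\|_2\|f\|_2$.

\begin{lemm}\label{block}
For each large integer $K$ there are a Yudovich field $u_K$, smooth in space, and a solution $f_K$ with smooth datum $|f_K(0)|\le1$, with the following properties. Both $u_K$ and $f_K(0)$ are supported in $B(0,e^{-K})$, and $\|u_K\|_\infty\le Ce^{-\ell}$. For $0\le t\le K$ and $p\ge K$,
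\begin{equation}\label{low}
\|f_K(t)\|_p\ge c\exp\Big(\frac{Kt}D-\frac{8AK^2}p-\frac{Cp}K\Big).
\end{equation}
\end{lemm}

\begin{proof}
We drop the index $K$. Let $f(0)$ be a fixed bump of height $1$, rescaled to have support $B(0,r_0)$, where $r_0=e^{-4\ell}$. We apply Lemma \ref{step} at the times $t_n=n\tau$ for $n<K^2$, and set $u=0$ afterwards.

Suppose that $n$ steps have been made. Then
$$[f(t_n)]_\alpha\ge e^{(12B+1)n}r_0^{-\alpha},\qquad[f(t_n)]_{1/2}\le Ce^{BKn}r_0^{-1/2}.$$
Choose $x,y$ realizing half of $[f(t_n)]_\alpha$, and put $r=|x-y|$. At one of these points $|f|\ge\frac14[f]_\alpha r^\alpha$, so $|f|\ge\frac18[f]_\alpha r^\alpha$ on a disc of radius $8^{-K}r$. Hence, for $q\ge2$,
\begin{equation}\label{plateau}
\|f(t_n)\|_q\ge c\,e^{(12B+1)n}(r/r_0)^{\alpha+2/q}\,(8^{-K}r_0)^{2/q}.
\end{equation}
Take $q=\delta K$, with $\delta$ a constant so small that $M_q\tau\le1$. By \eqref{naive} the left side is at most $Ce^nr_0^{2/q}$. It follows that $r\le e^{CK}r_0\le e^{-3\ell}$, so the next step can be made.

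The difference quotient of $f(t_n)$ between $x$ and $y$ is at least $\frac12r^{\alpha-1}\ge e^\ell$. Since $t_n\le DK$, estimate \eqref{off} forces the segment $[x,y]$ to come within $e^{-\ell/5}$ of the support of $f(0)$ or of an earlier field. After $K^2$ steps, all the supports therefore still lie in $B(0,e^{-K})$. The bound on $\|u\|_\infty$ follows from the Biot--Savart law.

Comparing the two H\"older seminorms at $x,y$ gives $(r/r_0)^{1/2-\alpha}\ge ce^{-BKn}$, so $r/r_0\ge ce^{-4BKn}$. Now \eqref{plateau} with $q=p\ge K$ gives $\|f(t_n)\|_p\ge ce^nr_0^{2/p}$. Take $n=\lceil t/\tau\rceil$ and use \eqref{naive} on $[t,t_n]$ to obtain \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
Let $K$ run over the large powers of $2$. Translate $u_K$ and $f_K$ so that they are centred at $z_K=(1/K,0)$, and put
$$u=\sum_Ku_K,\qquad f_0=\sum_KK^{-1}f_K(0).$$
The supports are disjoint, so $u$ is a Yudovich field and $f_0\in C_c$. Fix $t>0$. For large $p$ choose $K$ with
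$$K\le\frac{p\min(1,t)}{16AD}<2K.$$
By \eqref{low}, $\|f_K(t)\|_p\ge c_te^{Kt/(2D)}$.

It remains to bound the influence of the other pieces. Write $f=F+G$, where
$$F(t)=K^{-1}e^{tR}f_K(0)-\int_0^te^{(t-s)R}\dv(u_Kf)\,ds.$$
The function $G$ is given by the same formula with the remaining data and with $u-u_K$. So \eqref{off} gives $|G|+|\nabla G|\le C_tK^4$ on $B_K=B(z_K,1/(8K))$, up to time $t$. Outside $B_K$, the function $F$ is smooth and $O(|x|^{-2})$ at infinity. Thus $F\in L^2$, and it solves
$$\partial_tF+u_K\cdot\nabla F=RF-u_K\cdot\nabla G.$$
By \eqref{naive} and Duhamel's formula,
$$\|F(t)-K^{-1}f_K(t)\|_p\le C_tK^4e^{Cpt-AK^2}\le1$$
for large $p$. Also $\|f_K(t)\|_{L^p(B_K^c)}\le C_tK^4$, by \eqref{off} and the $L^2$ bound. Therefore
$$\|f(t)\|_{L^p(B_K)}\ge c_tK^{-1}e^{Kt/(2D)}-C_tK^4.$$
Since $Kt\ge p\min(t,t^2)/(32AD)$, the theorem follows.
\end{proof}

\emph{Remark:} If $\|\nabla u\|_\infty\le\lambda$ with $\lambda\ge1$, the proof of (i) applies with $G_2=0$. It gives $\|f(t)\|_{BMO}\le Ce^{Ct\sqrt\lambda}\|f_0\|_\infty$. The fields $u_K$ have Lipschitz constants $O(K^2)$, so \eqref{low} shows that the exponent $\sqrt\lambda$ is optimal. In particular, the bound for \eqref{eq} that is linear in $\lambda$, stated in Proposition 1 of the arXiv version of \cite{BK}, cannot hold. The argument there uses the $BMO$ bound for $R$ in Lagrangian coordinates, where $R$ is conjugated by the flow. The composition theorem of \cite{BK} is not affected.

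\end{document}
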